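\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\pc}{\vec p_c}
\newcommand{\w}{\mathbf{w}}
\newcommand{\tO}{\widetilde O}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Survival at criticality for oriented percolation under arbitrarily weak, slowly varying noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider oriented bond percolation on the square lattice in which the bond parameter is resampled from a law $\mu$ every $T$ time steps, at all sites simultaneously. We first prove that, for large $T$, the survival probability is either zero or close to the $\mu$-average of the homogeneous survival probability. The only assumption is that $\mu$ gives some mass to supercritical values. We then deduce that any non-constant noise added to the parameter, however small its amplitude, makes the phase transition discontinuous for all but finitely many $T$. In particular the critical process survives. We also find the limits of the critical point and of the size of the jump as $T\to\infty$. For these models the result disproves the prediction that directed percolation with temporal disorder has a continuous transition.
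\end{abstract}

\section{Introduction}

This paper concerns oriented percolation on $\Z^2$ in an environment that changes randomly in time. Oriented percolation is the basic model of a population that spreads in space and may die out (see \cite{Durrett} for a survey). When all sites feel the same environment, the model has correlations of infinite range, and the usual methods for studying the critical point break down.

Here is the model. The vertices are the pairs $(x,n)\in\Z\times\Z_+$, and we think of $n$ as time. \emph{Layer} $n$ consists of the oriented bonds from $(x,n-1)$ to $(x,n)$ and to $(x+1,n)$, for $x\in\Z$. Fix an integer $T\geq1$ and a probability measure $\mu$ on $(0,1)$, and let $p_1,p_2,\ldots$ be i.i.d.\ with law $\mu$. The layers $(j-1)T+1,\ldots,jT$ form the $j$-th \emph{epoch}. Given $(p_j)$, the bonds are independent, and those of the $j$-th epoch are open with probability $p_j$. We write
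\[
\Theta(\mu,T)
\]
for the probability, averaged over $(p_j)$, that an infinite open oriented path starts at the origin.

If $\mu$ is the point mass at $p$ we recover the homogeneous model. Denote its survival probability by $\theta(p)$ and its critical point by $\pc$. The following theorem was proved in \cite{BG} for the contact process and carried over to oriented percolation in \cite{GH}.

\begin{theorem}[Bezuidenhout and Grimmett]\label{thm:BG}
We have $\theta(\pc)=0$, and $\theta$ is continuous on $[0,1]$.
\end{theorem}

For non-degenerate $\mu$, three questions arise.
\begin{enumerate}
\item Does the critical process still die out?
\item Can a noise of arbitrarily small amplitude change the order of the transition?
\item Where is the critical point?
\end{enumerate}
We answer the first two, negatively and positively respectively, for every law of the noise and all large $T$. We answer the third in the limit $T\to\infty$.

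\subsection{Predictions and earlier results}

In physics the model is known as directed percolation with temporal disorder. Kinzel \cite{Kinzel} argued that such disorder changes the critical behavior. Jensen \cite{Jensen} studied the square lattice by series expansions and simulations, and reported a continuous transition whose exponents vary with the strength of the disorder. Vojta and Hoyos \cite{VH} developed a renormalization group for the contact process with rates that are constant on intervals of fixed length. It predicts a universal ``infinite-noise'' critical point, at which the probability of surviving to time $t$ decays like $1/\log t$ and the stationary density vanishes like the square root of the distance to criticality. Simulations supporting this picture appear in \cite{BVH}. The more recent numerical work \cite{Shmalo} also describes the transition as continuous.

Published rigorous work has dealt with the existence of the percolating phase. The basic result is for site percolation with $T=1$; see \cite{KSV}, and \cite{HSST} for another approach.

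\begin{theorem}[Kesten, Sidoravicius and Vares]
Let each line of oriented site percolation independently have parameter $p_B>0$ with probability $\delta$, and a supercritical parameter $p_G$ otherwise. If $\delta$ is small enough, then percolation occurs.
\end{theorem}

Leproult and Vares \cite{LV} showed that any $\delta<1$ will do when $p_B$ is critical. Extinction at the critical point is known for several models whose environment is random in both space and time \cite{GM,SW}. Those proofs rest on a finite-size criterion for survival, which we will see cannot exist here.

\section{Main Results}

\subsection{A gap for the survival probability}

Our main theorem says that in a slowly varying environment the survival probability cannot be small and positive.

\begin{theorem}\label{thm:gap}
For all $a,\eta>0$ there exists $T_0$ with the following property. If $T\geq T_0$ and $\mu([\pc+a,1))\geq a$, then
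\[
\text{either}\quad \Theta(\mu,T)=0\qquad\text{or}\quad \Big|\Theta(\mu,T)-\int\theta\,d\mu\Big|\leq\eta\ .
\]
\end{theorem}

\begin{remark}
The number $T_0$ does not depend on $\mu$, and nothing is assumed about the part of $\mu$ below $\pc$. Subcritical epochs may be frequent, and they may be arbitrarily close to critical. The statement is of the same type as the theorem of Aizenman and Newman \cite{AN} on $1/|x-y|^2$ percolation.
\end{remark}

\subsection{Survival at the critical point}

Let $\zeta$ be a non-constant random variable with values in $[0,s]$, where $s<1-\pc$. After a shift we may assume that $0$ is in its support. For $p\in(0,1-s)$ let $\mu_p$ be the law of $p+\zeta$, and set
\[
\Theta_T(p)=\Theta(\mu_p,T)\ ,\qquad p_c(T)=\inf\{p:\Theta_T(p)>0\}\ .
\]

\begin{theorem}\label{thm:jump}
For all large $T$ we have $p_c(T)>0$ and $\Theta_T(p_c(T))>0$, so that $\Theta_T$ is discontinuous at $p_c(T)$. Moreover,
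\[
\lim_{T\to\infty}p_c(T)=\pc\qquad\text{and}\qquad\lim_{T\to\infty}\Theta_T(p_c(T))=\E\,\theta(\pc+\zeta)>0\ .
\]
\end{theorem}

The discontinuity is present at each fixed large $T$, and $s$ can be as small as we please. It is also seen in a fixed environment, and in the stationary density.

\begin{corollary}
Let $T$ be large. At $p=p_c(T)$ the origin percolates with positive probability in almost every environment. The limiting density of the process started from all of $\Z$, observed at the ends of epochs, is discontinuous at $p_c(T)$.
\end{corollary}

\begin{proof}
All the $p_j$ are positive, so positivity of the conditional survival probability is a tail event for $(p_j)$. This gives the first claim. By time reversal, the probability that $\Z\times\{0\}$ is connected to $(0,jT)$ equals the probability that the origin is connected to time $jT$. The limiting density is therefore $\Theta_T(p)$.
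\end{proof}

\begin{remark}
The proof needs $T$ to be large in terms of the noise, and it uses planarity. It does not decide the case of weak noise with $T=1$, and we do not treat the contact process or higher dimensions. It does show that the continuous transition predicted in \cite{BVH,VH} does not occur universally in directed percolation with temporal disorder.
\end{remark}

Section~\ref{sec:gap} contains the proof of Theorem~\ref{thm:gap}, apart from a standard block construction that is left to the appendix. Theorem~\ref{thm:jump} is derived in Section~\ref{sec:jump}.

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

After an outline, we collect estimates that hold in any fixed environment (Section~\ref{sec:words}). Sections~\ref{sec:letters}--\ref{sec:merge} describe percolation through favorable and unfavorable stretches of time. In Section~\ref{sec:RG} we cut the random environment into such stretches at every scale, and in the last two subsections we analyze the resulting recursion.

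\subsection{Strategy of the proof}

Suppose that an unfavorable stretch of time lets through about one path for every $\ell$ sites. We call $\ell$ its size. Afterwards each survivor spreads in a cone of some width $\gamma$ per unit time. Two stretches of sizes $\ell_1,\ell_2$ at distance $t\ll\ell_1,\ell_2$ then act as a single stretch of size $\ell_1\ell_2/(\gamma t)$.

At scale $L$ we merge stretches that are closer than $L$, and discard those of size much smaller than $L$. This scheme is a rigorous version of the renormalization in \cite{VH}, which is related to that of \cite{AKPR}. A hierarchical grouping of bad layers is also the basis of \cite{KSV}.

Let $y$ be the intensity per unit time of $x=\log(\ell/L)$, each stretch being weighted by its size. With $\Gamma=\log L$, one finds approximately
\[
\partial_\Gamma y=\partial_x y+\gamma^{-1}\,y*y\ ,
\]
which is the equation of Derrida and Retaux \cite{DR}. For its solutions,
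\begin{equation}\label{eq:heur}
J=1-\frac{2}{\gamma\omega}\int\sin(\omega x)\,dy\qquad\text{satisfies}\qquad \partial_\Gamma J=\frac2\gamma\,J\int\cos(\omega x)\,dy\ .
\end{equation}
The case $\omega\to0$ corresponds to an identity of Collet, Eckmann, Glaser and Martin \cite{CEGM}. The general case is the imaginary part of a Riccati equation, familiar from inverse spectral theory \cite{Simon}.

We will show that survival forces $\int x\,dy$, and hence $J$, to stay bounded. By \eqref{eq:heur} the total mass of $y$ must then decay. The decay is fast enough that, with high probability, the origin is far from the unfavorable stretches at all scales. The critical Derrida--Retaux recursion has been studied in depth \cite{CHS}, but our recursion is only approximate and we use none of those results.

\subsection{Words and edges}\label{sec:words}

A \emph{word} is a finite sequence $w$ of numbers in $(0,1)$. Its length is $|w|$, and $p^n$ is the constant word of length $n$. Subwords are always made of consecutive entries. A word defines a percolation on $|w|$ layers, for which we use $P$ and $E$. We keep $\P$ and $\E$ for the environment, and write $\w_n$ for the word of its first $n$ layers.

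A \emph{crossing} of $w$ is an open path from time $0$ to time $|w|$. A set $A\subset\Z$ \emph{survives} $w$ if a crossing starts in $A$, and it \emph{survives backwards} if a crossing ends in $A$. We write $A\to B$ if a crossing goes from $A$ to $B$. Intervals of sites are intervals of $\Z$.

Let $r_s$ be the rightmost site reached at time $s$ from $(-\infty,0]$, and $l_s$ the leftmost site reached from $[0,\infty)$. Both $s-r_s$ and $l_s$ are non-decreasing in $s$, and by reflection they have the same law. The \emph{loss} of $w$ is
\[
\Lambda(w)=|w|-r_{|w|}\ .
\]

We use the following facts about the homogeneous model; see \cite{Durrett}. The last one combines the contour argument there with the domination theorem of \cite{LSS}.
\begin{enumerate}
\item[(F1)] For $p\geq\pc$, $r_n/n\to(1+\gamma(p))/2$ almost surely. The function $\gamma(\cdot)$ is continuous on $[\pc,1]$, zero at $\pc$ and positive above $\pc$. We set $\gamma(p)=0$ for $p<\pc$.
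\item[(F2)] For $p<\pc$, the probability that the origin survives $p^n$ decays exponentially in $n$. For $p>\pc$, the probability that no infinite open path starts in $A$ decays exponentially in $|A|$.
\item[(F3)] Consider oriented site percolation with a given finite range of dependence. If every site is closed with small enough probability, then the probability that no infinite open path starts in a given interval of $m$ sites is $O(e^{-m})$.
\end{enumerate}

\begin{lemma}\label{lem:void}
For each non-empty word $w$ there is $\nu=\nu(w)\in(0,\infty)$ such that, for every time $s\leq|w|$ and every interval $I$ of $m$ sites,
\[
e^{-\nu(m+|w|)}\leq P(\text{no crossing is in $I$ at time }s)\leq e^{-\nu m}\ .
\]
The number $\nu$ is unchanged by reversing $w$. It can only increase if we raise the parameters or pass to a subword.
\end{lemma}

\begin{proof}
Call the probability $f_s(m)$ and let $n=|w|$. By the Harris inequality $-\log f_s$ is subadditive, so $-m^{-1}\log f_s(m)$ converges to its infimum $\nu$. This gives the upper bound. Since $f_s(m+n)\leq f_{s'}(m)$ for all $s,s'$, the limit does not depend on $s$. Crossings through translates of $I$ by multiples of $m+n$ use disjoint sets of bonds. Hence $f_s(j(m+n))\leq f_s(m)^j$, which gives the lower bound. The other claims follow from the definition of $\nu$.
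\end{proof}

The \emph{size} of $w$ is $\ell(w)=|w|+1/\nu(w)$. We will mostly use the lemma in the form
\begin{equation}\label{eq:hit}
\frac{m}{m+1/\nu}\leq P(\text{some crossing is in $I$ at time }s)\leq\nu\,(m+|w|)\ .
\end{equation}
The next lemma records two standard consequences of planarity.

\begin{lemma}\label{lem:planar}
\begin{enumerate}
\item If the origin is connected to time $s-1$ but not to time $s$, then $l_s>r_s$.
\item Suppose that $x$ survives, $y$ survives backwards, $(-\infty,x]\to[y,\infty)$ and $[x,\infty)\to(-\infty,y]$. Then $x\to y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two paths cannot exchange their order without meeting. In the first part, paths from the two half-lines to $r_s$ and $l_s$ avoid a given path from the origin to time $s-1$. At time $s-1$ they are therefore on opposite sides of it, at distance at least $2$, and so $l_s>r_s$.

In the second part, take a crossing that ends at $y$, and suppose by symmetry that it starts in $(-\infty,x]$. It meets a crossing from $[x,\infty)$ to $(-\infty,y]$. A crossing from $x$ starts between these two, so it meets one of them no later than their first meeting.
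\end{proof}

Write $\preceq$ for stochastic domination, and let $Z(\nu)$ be a random variable with $P(Z(\nu)\geq m)=e^{-\nu m}$ for $m=0,1,\ldots$. Its mean is at most $1/\nu$. By Lemma~\ref{lem:void},
\begin{equation}\label{eq:crudeloss}
\Lambda(w)\preceq|w|+Z(\nu(w))\ .
\end{equation}
It is classical that the loss is superadditive. We also need a bound in the other direction, which we obtain by the familiar device of conditioning on extreme paths (see, for example, \cite{AG}).

\begin{lemma}\label{lem:junction}
For any words $v$ and $v'$, with independent terms in both sums,
\[
\Lambda(v)+\Lambda(v')\ \preceq\ \Lambda(vv')\ \preceq\ \Lambda(v)+\Lambda(v')+Z(\nu(vv'))\ .
\]
\end{lemma}

\begin{proof}
Let $n=|v|$. For the first bound, restart from $(-\infty,r_n]$ at time $n$.

For the second, fix $u\geq0$. Let $\sigma$ be the rightmost crossing of $v$ that starts in $(-\infty,0]$. It ends at $r=n-\Lambda(v)$. Let $\sigma'$ be the leftmost crossing of $v'$ that ends in $[|vv'|-u,\infty)$. By translation invariance it starts at $l=n-u+\Lambda'$, where $\Lambda'$ has the law of $\Lambda(v')$.

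The value of $(\sigma,\sigma')$ is determined without examining the bonds of $v$ that have an endpoint strictly to the left of $\sigma$, or the bonds of $v'$ that have an endpoint strictly to the right of $\sigma'$. Keep these bonds and resample all the others. The new configuration has the original law and is independent of $(\sigma,\sigma')$.

Suppose that the new configuration has a crossing of $vv'$ that is in $[l,r]$ at time $n$. Follow it backwards from time $n$ until it meets $\sigma$ or reaches time $0$, and forwards until it meets $\sigma'$ or reaches the final time. These two pieces use only bonds that were kept. So in the original configuration $(-\infty,0]\to[|vv'|-u,\infty)$, that is, $\Lambda(vv')\leq u$. With $\nu=\nu(vv')$, Lemma~\ref{lem:void} now gives
\[
P(\Lambda(vv')>u)\leq E\,e^{-\nu(u+1-\Lambda(v)-\Lambda')_+}=P(\Lambda(v)+\Lambda'+Z(\nu)>u)\ .\qedhere
\]
\end{proof}

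The assumption of survival will enter only through the following bound.

\begin{lemma}\label{lem:necessary}
If $\Theta(\mu,T)>0$, or if $\mu$ is the point mass at $\pc$, then $\E\,\ell(\w_n)\leq4n$ for every multiple $n$ of $T$.
\end{lemma}

\begin{proof}
In both cases, with positive probability $r_s\geq0$ for all large $s$. Restarting from a half-line at the multiples of $n$ shows that $jn-r_{jn}$ is at least the $j$-th partial sum of an i.i.d.\ sequence with mean $\E E\Lambda(\w_n)$. By the law of large numbers this mean is at most $n$. On the other hand, $\Lambda(w)\geq m$ when no crossing starts in $(-m,0]$. So for $|w|=n$,
\[
E\Lambda(w)\geq\sum_{m\geq1}e^{-\nu(m+n)}\geq\frac1\nu-(n+1)\ .\qedhere
\]
\end{proof}

\subsection{Good letters}\label{sec:letters}

We first show that, if the process survives, the parameters that occur with non-negligible probability are harmless on the scale $T$.

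\begin{lemma}\label{lem:quantile}
Let $\beta,Q>0$ and $j\geq1$. For $T$ large in terms of these numbers only, $\Theta(\mu,T)>0$ and $\mu((0,p])\geq\beta$ imply $\nu(p^{jT})\geq Q/T$.
\end{lemma}

\begin{proof}
Let $n=jT$ and $v=\min(p,\pc)^n$. It suffices to bound $\nu(v)$. With probability at least $\beta^{2j}$ the first $2j$ epochs have parameters at most $p$. Lemma~\ref{lem:necessary}, applied to $\mu$ if $p\leq\pc$ and to the critical model otherwise, gives $\ell(vv)\leq8n\beta^{-2j}$. By \eqref{eq:hit}, $vv$ has a crossing that is in $[0,n)$ at time $n$ with probability at least $\beta^{2j}/9$.

Fix $\rho\in(0,1)$ and let $I$ be an interval of $u=\lceil\rho n\rceil$ sites. Call a crossing of $v$ from $I$ \emph{straight} if at each time $s$ it is within distance $u$ of $I+s/2$. Since $\gamma(\pc)=0$, the probability that some crossing from $I$ is not straight tends to $0$ as $n\to\infty$, uniformly in $p$. Straight crossings from translates of $I$ by multiples of $4u$ use disjoint bonds. As in Lemma~\ref{lem:void}, a straight crossing from $I$ therefore exists with probability at most $4u\nu(v)$.

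If $\nu(v)<Q/T$ and $T$ is large, it follows that $I$ survives $v$ with probability at most $5\rho jQ$. The same holds for backward survival. Covering $[0,n)$ by at most $2/\rho$ such intervals, we obtain $\beta^{2j}/9\leq(2/\rho)(5\rho jQ)^2$. This is false for small $\rho$.
\end{proof}

Taking for $p$ the $\beta$-quantile of $\mu$ and letting $\beta\to0$, we see that for fixed $j$,
\begin{equation}\label{eq:inprob}
T\,\nu(\w_{jT})\to\infty\ \text{ in probability as }T\to\infty\ ,
\end{equation}
uniformly over all $\mu$ with $\Theta(\mu,T)>0$.

For the rest of Section~\ref{sec:gap} we fix $a$ and assume that
\begin{equation}\label{eq:standing}
\mu([\pc+a,1))\geq a\qquad\text{and}\qquad\Theta(\mu,T)>0\ .
\end{equation}
Positive constants $c$ and $C$ depend only on $a$. Put
\[
\gamma=\int\gamma(p)\,d\mu(p)\geq\gamma_0:=a\,\gamma(\pc+a)\ ,\qquad\alpha=\frac{1-\gamma}2\ .
\]
Let $b$ be a large integer and, for $k\geq0$, define
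\[
b_k=b+k\ ,\quad R_k=\lceil\log^2b_k\rceil\ ,\quad h=R_{-1}=R_0\ ,\quad\e=h^{-1/4}\ ,\quad N=b^3T\ .
\]
The scales are $L_{-1}=hN$ and $L_{k+1}=R_kL_k$ for $k\geq-1$, so that $L_0=h^2N$.

We choose $b$ large in terms of $a$, and then $T$ large in terms of $a$ and $b$. All statements below are made under this convention. We write $o_T(1)$ for a quantity that vanishes as $T\to\infty$ with $b$ fixed, and $o(1)$ for one that vanishes as $b\to\infty$. Both are uniform in $k$ and in $\mu$ satisfying \eqref{eq:standing}.

Let $p_*=\inf\{p:\mu((0,p])\geq b^{-6}\}$. Call an epoch \emph{strong} if its parameter is at least $\pc+a$.

\begin{definition}
A \emph{letter} is a word made of $b^3$ epochs, and so of length $N$. It is \emph{good} if all its parameters are at least $p_*$, one of its epochs is strong, and the average of $\gamma(p)$ over its epochs is within $\e$ of $\gamma$. Otherwise it is \emph{bad}.
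\end{definition}

The environment is an i.i.d.\ sequence of letters. By Chebyshev's inequality, a letter is bad with probability
\[
\delta\leq b^{-3}+(1-a)^{b^3}+\e^{-2}b^{-3}\leq b^{-2}\ .
\]

\begin{lemma}\label{lem:good}
Let $v$ be made of epochs with parameters $q_1,\ldots,q_j\geq p_*$, and let $|v|\leq L_0$.
\begin{enumerate}
\item $1/\nu(v)=o_T(1)\,T$.
\item $E\big|\Lambda(v)-T\sum_i(1-\gamma(q_i))/2\big|=o_T(1)\,T$.
\item If the first epoch is strong, then the probability that the origin survives it but does not survive $v$ is $o_T(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from Lemma~\ref{lem:quantile}. By part 1 and Lemma~\ref{lem:junction}, it is enough to prove part 2 for one epoch. By \eqref{eq:crudeloss}, it is enough to prove convergence in probability. For $q_1\geq\pc$ this is (F1), and it is uniform in $q_1$ by monotonicity and the continuity of $\gamma(\cdot)$. For $p_*\leq q_1<\pc$, the lower bound on $\Lambda$ comes from comparison with $\pc$. For the upper bound, note that for any fixed $\rho>0$, with high probability there is a crossing from $(-\rho T,0]$ and it is straight.

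For part 3, by (F1) the interval $[l_T,r_T]$ contains a fixed interval of $cT$ sites with probability $1-o_T(1)$. By part 1, with probability $1-o_T(1)$ a crossing of $v$ is in that interval at time $T$. If the origin survives the first epoch, Lemma~\ref{lem:planar} connects it to this crossing.
\end{proof}

\subsection{Spacers}\label{sec:spacers}

A \emph{cluster} is a concatenation of at least three letters of which the first and the last are good. The \emph{core} of a cluster runs from the end of the last strong epoch of its first letter to the beginning of the first strong epoch of its last letter. The parts before and after the core are its \emph{head} and its \emph{tail}.

The favorable stretches of the environment will be the following words, each of which comes with a decomposition and an \emph{effective length} $\tau$.

\begin{definition}
A \emph{spacer of level $0$} is a concatenation $S$ of good letters with $|S|\geq L_0$, and $\tau(S)=|S|$. A \emph{spacer of level $k+1$} is a word
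\[
S=S_1D_1S_2\cdots D_{n-1}S_n\ ,\qquad n\geq1\ ,
\]
where the $S_i$ are spacers of level $k$ with $\tau(S_i)\geq L_{k+1}$, and the $D_i$ are clusters with $\ell(D_i)\leq L_{k-1}$. We call the $D_i$ \emph{obstacles of rank $k$}, and set
\begin{equation}\label{eq:tau}
\tau(S)=\sum_i\tau(S_i)-(n-1)(L_{k+1}-N)\ .
\end{equation}
\end{definition}

A spacer of level $k$ has $|S|\geq\tau(S)\geq L_k$. It is made of spacers of level $0$, separated by obstacles of ranks less than $k$. It remains a spacer of level $k$ if we reverse it or add a good letter at either end.

\begin{proposition}\label{prop:spacer}
Let $S$ be a spacer of level $k\geq0$.
\begin{enumerate}
\item[(a)] $\nu(S)\geq1/L_{k-1}$.
\item[(b)] If $v$ is a subword of $S$ and $|v|\geq L_k/2$, then $P\big(\,|\Lambda(v)-\alpha|v||>3\e|v|\,\big)\leq\e$.
\item[(c)] Let $S'$ be a final segment of $S$ that begins with a strong epoch of the first letter of $S$. For every set $A$, the probability that $A$ survives this epoch but does not survive $S'$ is at most $\e$.
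\end{enumerate}
\end{proposition}

We need a block estimate, which is proved in the appendix.

\begin{lemma}\label{lem:block}
There is $\kappa_0=\kappa_0(a)>0$ with the following property. Let $L$ be large, $u=\lfloor\gamma L/20\rfloor$ and $w=v_1d_1v_2\cdots d_{n-1}v_n$, where $L\leq|v_i|\leq2L$ and $0\leq|d_i|\leq u/3$. Let $v_0,d_0,d_n,v_{n+1}$ be empty. Suppose that each of the following events has probability at least $1-\kappa_0$:
\begin{enumerate}
\item[(i)] $\Lambda(v_i)\leq\alpha|v_i|+u$, for $1\leq i\leq n$;
\item[(ii)] some crossing of $v_id_iv_{i+1}$ is in $[0,u)$ at both ends of $d_i$, for $0\leq i\leq n$.
\end{enumerate}
Then $\nu(w)\geq1/L$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:spacer}]
For a spacer of level $0$, apply Lemma~\ref{lem:block} with $L=N$, with its letters as the $v_i$, and with all $d_i$ empty. Lemma~\ref{lem:good} gives the hypotheses. So $\nu(S)\geq1/N$, which is stronger than (a). We now assume (a) for all levels up to $k$, and prove (b) and (c) for level $k$ and (a) for level $k+1$.

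\medskip
\emph{Step 1: counting obstacles.} Give an obstacle of rank $j$ the cost $L_{j+1}-N$. By \eqref{eq:tau}, the length of a spacer exceeds the total cost of its obstacles by at least $\tau$. So in $S_1D_1\cdots S_n$, the length of each $S_i$ pays for its own obstacles and for one adjacent $D_i$. By induction on the level, the length of an initial or final segment of a spacer pays for all the obstacles that it meets. The length of any subword $v$ then pays for all but one of the obstacles that it meets. Hence
\begin{equation}\label{eq:packing}
\sum_{D\text{ meets }v}L_{\operatorname{rank}(D)}\leq2|v|/h+L_{k-1}\ .
\end{equation}
If $|v|\geq L_k/2$, the right side is at most $4|v|/h$.

\medskip
\emph{Step 2: proof of (b).} Cut $v$ at the ends of the obstacles, starting with the highest rank, and apply Lemma~\ref{lem:junction} at each cut. A cut at an obstacle of rank $j$ is made inside a spacer of level $j+1$, so it adds at most a copy of $Z(1/L_j)$. The loss of the obstacle itself is bounded by \eqref{eq:crudeloss}.

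Next, divide each spacer of level $0$ into bundles of between $h$ and $2h$ letters, and cut between the bundles. Each such cut adds at most a copy of $Z(1/N)$. By Lemma~\ref{lem:good}, the mean loss of a whole bundle is at most $\alpha+\e$ times its length. At most two bundles are cut by the ends of $v$.

Thus $\Lambda(v)\preceq\sum X_i$, with independent $X_i\geq0$ satisfying $P(X_i>zs_i)\leq Ce^{-cz}$. Here $s_i=L_j$ for an obstacle of rank $j$, and $s_i=L_{-1}$ for a bundle. By \eqref{eq:packing},
\[
\max s_i\leq L_{k-1}\ ,\qquad\sum s_i\leq C|v|\ ,\qquad\sum EX_i\leq(\alpha+\e+C/h)|v|\leq(\alpha+2\e)|v|\ .
\]
Bernstein's inequality gives, for $0<z\leq1$,
\begin{equation}\label{eq:bernstein}
P\big(\Lambda(v)>(\alpha+2\e+z)|v|\big)\leq\exp(-cz^2|v|/L_{k-1})\ .
\end{equation}
For $z=\e$ the right side is at most $e^{-c\sqrt h}\leq\e/2$.

For the lower deviation, \eqref{eq:packing} shows that whole good letters fill all but a fraction $C/h$ of $v$. Each has $E((\alpha-\e)N-\Lambda)_+=o_T(1)N$. By superadditivity and Markov's inequality, $P(\Lambda(v)<(\alpha-3\e)|v|)=o_T(1)$.

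\medskip
\emph{Step 3: proof of (c).} First take $A=\{0\}$. The first $\min(L_0,|S'|)$ layers of $S'$ lie in good letters. By Lemma~\ref{lem:good}, the probability of surviving the first epoch and dying within these layers is $o_T(1)$.

For later times, put $t_0=L_0$ and $t_{i+1}=\min(|S'|,\lfloor(1+\gamma/2)t_i\rfloor)$, and stop when $|S'|$ is reached. If the origin dies at a time $s\in(t_{i-1},t_i]$, then $l_s+(s-r_s)>s$ by Lemma~\ref{lem:planar}. So one of $l_{t_i}$ and $t_i-r_{t_i}$ exceeds $t_{i-1}/2\geq(\alpha+\gamma/4)t_i$.

Let $j\leq k$ be maximal with $L_j\leq2t_i$. The first $t_i$ layers of $S'$ lie in the spacer of level $j$ with which $S$ begins, because if $j<k$ that spacer has length at least $L_{j+1}>2t_i$. By \eqref{eq:bernstein} at level $j$, the origin dies in $(t_{i-1},t_i]$ with probability at most $2\exp(-ct_i/L_{j-1})$. Summing over $i$, the probability in (c) is at most
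\[
o_T(1)+C\sum_{j\geq0}e^{-cR_{j-1}}\leq1/b\ .
\]
If $|A|\leq\sqrt b$, a union bound finishes the proof. If $A$ is larger, take a subset of $\lfloor\sqrt b\rfloor$ sites. By (F2) and the union bound, it fails to survive $S'$ with probability at most $Ce^{-c\sqrt b}+b^{-1/2}\leq\e$.

\medskip
\emph{Step 4: proof of (a) for level $k+1$.} Given $S_1D_1\cdots S_n$, cut each $S_i$ into pieces of length between $L_k$ and $2L_k$. We apply Lemma~\ref{lem:block} with $L=L_k$, each $d_i$ being either empty or an obstacle of rank $k$. Hypothesis (i) follows from (b). If $d_i$ is empty, then $v_iv_{i+1}$ lies in a spacer of level $k$, and (ii) fails with probability at most $e^{-u/L_{k-1}}\leq e^{-ch}$.

Let $d_i$ be an obstacle. With probability at least $1-e^{-ch}$, it has a crossing that is in the middle third of $[0,u)$ at the beginning of the core. Condition on the head and the core, and let $A$ be the set of sites at the end of the core that are reached through this middle third. Apply (c) to the next spacer, with the last letter of $d_i$ added in front. We lose probability at most $\e$ by asking for such a crossing of $d_iv_{i+1}$. By the same argument backwards, we lose at most another $\e$ by asking for such a crossing of $v_id_iv_{i+1}$. Since $|d_i|\leq L_{k-1}\leq u/4$, this gives (ii).
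\end{proof}

\subsection{Merging clusters}\label{sec:merge}

\begin{lemma}\label{lem:merge}
Let $L=L_k$ and $R=R_k$. Let $G=K_1S_1K_2\cdots S_{m-1}K_m$, $m\geq2$, where the $S_i$ are spacers of level $k$ and the $K_i$ are clusters of sizes $\ell_i\geq L/R^2$. Put $t=\sum|S_i|$. Then
\begin{equation}\label{eq:crude}
\ell(G)\leq t\prod_{i=1}^m\frac{R^3\ell_i}{L}\ .
\end{equation}
If $m=2$ and
\begin{equation}\label{eq:regular}
|K_i|\leq\e^2t\quad\text{and}\quad t\leq\e^2\ell_i\qquad\text{for }i=1,2\ ,
\end{equation}
then
\begin{equation}\label{eq:sharp}
\ell(G)=(1+O(\e))\,\frac{\ell_1\ell_2}{\gamma t}\ .
\end{equation}
\end{lemma}

\begin{proof}
The $i$-th \emph{bridge} consists of the tail of $K_i$, the spacer $S_i$ and the head of $K_{i+1}$. Let $\bar t$ be its length. Write $f(A)$ for the probability that $A$ survives the tail, and $\hat f(B)$ for the probability that $B$ survives the head backwards. By Lemma~\ref{lem:good}, both are at least $c$ on non-empty sets. Suppose that $A$ and $B$ are non-empty and
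\begin{equation}\label{eq:cone}
A\subset[x,x+\e\bar t\,]\ ,\qquad B\subset[x+(\alpha+4\e)\bar t,\ x+(1-\alpha-3\e)\bar t\,]\ .
\end{equation}
The bridge is a subword of the spacer obtained by adding a letter at each end of $S_i$. Apply Proposition~\ref{prop:spacer}(c) at both ends, apply (b) to both edges, and use Lemma~\ref{lem:planar}. Since the tail and the head are independent, we find that across the bridge
\begin{equation}\label{eq:bridge}
P(A\to B)\geq f(A)\hat f(B)-4\e\geq(1-C\e)f(A)\hat f(B)\ .
\end{equation}

\emph{Proof of \eqref{eq:crude}.} Removing the bridges from $G$ leaves subwords $K_i'$ of the $K_i$. Let $n=|G|$ and let $\ell_j$ be the largest of the sizes. With probability at least $n/(n+\ell_j)$, the word $K_j'$ has a crossing from $[0,n)$. Choose one and extend it outwards, one cluster at a time. At each step the second interval in \eqref{eq:cone} has at least $cL$ sites. By \eqref{eq:hit}, the next word $K_i'$ has a crossing with its near end in this interval with probability at least $c/(1+\ell_i/L)$. By \eqref{eq:bridge}, the bridge joins the two crossings with probability at least $c$. Therefore
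\[
2n\,\nu(G)\geq\frac{n}{n+\ell_j}\prod_{i\neq j}\frac{c}{1+\ell_i/L}\ ,\qquad\text{so}\qquad\ell(G)\leq3(n+\ell_j)\prod_{i\neq j}\frac{R^3\ell_i}L\ .
\]
Finally, $t\geq(m-1)L$ gives $n+\ell_j\leq(m+1)\ell_j+t\leq(3+R^2)\,t\ell_j/L$.

\emph{Proof of \eqref{eq:sharp}.} Let $\nu_i=\nu(K_i)$. By \eqref{eq:regular} it suffices to show that $\nu(G)=(1+O(\e))\nu_1\nu_2\gamma t$.

For the upper bound, tile $\Z$ by cells of $u=\lceil\e t\rceil$ sites, and fix a cell at the end of $K_1$. At most $1/\e+2$ cells at the beginning of $K_2$ are accessible from it. By Proposition~\ref{prop:spacer}(b), all but $\gamma t/u+O(1)$ of them are reached with probability at most $\e$. So by \eqref{eq:hit},
\[
\frac{u}{u+1/\nu(G)}\leq\nu_1(u+|K_1|)\,\nu_2(u+|K_2|)\Big(\frac{\gamma t}u+O(1)\Big)=(1+O(\e))\nu_1\nu_2\gamma tu\ .
\]
The right side is $O(\e)$, and the upper bound follows.

For the lower bound, take a window of $U=\lceil t/\e\rceil$ sites at the end of $K_1'$, and let $A$ be the set of endpoints of crossings of $K_1'$ in this window. Since $\nu_1U=O(\e)$, \eqref{eq:hit} gives $Ef(A)\geq(1-C\e)\nu_1U$.

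If $A$ has diameter greater than $\e t$, it meets two non-adjacent cells of a tiling by $\lfloor\e t/3\rfloor$ sites. For two given cells these events are independent, because $|K_1|\leq\e^2t$. Each has probability at most $C\nu_1\e t$, by \eqref{eq:hit} and the bound $f\geq c$. Hence the diameter exceeds $\e t$ with probability at most $C(\nu_1U)^2\leq C\e\nu_1U$.

Given a non-empty $A$ of diameter at most $\e t$, let $x=\min A$. Let $B$ be the set of sites in the second interval of \eqref{eq:cone} that survive $K_2'$. By \eqref{eq:hit}, $E\hat f(B)\geq(1-C\e)\nu_2\gamma t$. Now \eqref{eq:bridge} and \eqref{eq:hit} give
\[
\nu(G)(U+|G|)\geq(1-C\e)\,\nu_1U\,\nu_2\gamma t\ .
\]
As $|G|\leq2\e U$, this is the lower bound.
\end{proof}

\subsection{Renormalization of the environment}\label{sec:RG}

We assume $\delta>0$ until the end of the proof, where the easy case $\delta=0$ is treated. We construct events $\cE_0\supset\cE_1\supset\cdots$ of positive probability and numbers $\lambda_k>0$ with the following property.

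\begin{quote}
Given $\cE_k$, the environment is a concatenation $S_0K_1S_1K_2\cdots$ of independent words. The $S_i$ are identically distributed spacers of level $k$. The $K_i$ are identically distributed clusters with $\ell(K_i)\geq L_k/R_k^2$. The variable $(\tau(S_i)-L_k)/N+1$ is geometric on $\{1,2,\ldots\}$ with parameter $N\lambda_k$.
\end{quote}
We write $\P_k$ and $\E_k$ for the law of this sequence, and $S$ and $K$ for a generic spacer and cluster in it.

Let $\cE_0$ be the event that the first $h^2+1$ letters are good. The first spacer is the initial run of good letters, without its last letter. The other spacers are the later maximal runs of at least $h^2+2$ good letters, without their first and last letters. The clusters are the words in between, and $\lambda_0=\delta/N$.

Given level $k$, call a spacer \emph{short} if $\tau<L_{k+1}$, and \emph{long} otherwise. A spacer is short with probability $\pi_k\leq\lambda_kL_{k+1}$. Let $\cE_{k+1}$ be the event that $\cE_k$ occurs and $S_0$ is long. Then
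\begin{equation}\label{eq:Ek}
\P(\cE_k)=(1-\delta)^{h^2+1}\prod_{j<k}(1-\pi_j)\ .
\end{equation}
The word $G$ between two consecutive long spacers is a \emph{group}. It consists of $m$ clusters joined by short spacers with probability $(1-\pi_k)\pi_k^{m-1}$. The groups and the long spacers are independent.

The groups with $\ell(G)>L_{k-1}$ are the clusters of level $k+1$, and the other groups become obstacles of rank $k$. The words between the new clusters are then spacers of level $k+1$. For a long spacer, $(\tau-L_{k+1})/N+1$ is again geometric with parameter $N\lambda_k$, and by \eqref{eq:tau} this quantity is additive. A geometric sum of geometric variables is geometric. So the property above holds at level $k+1$, with
\[
\lambda_{k+1}=\lambda_k\,\P_k(\ell(G)>L_{k-1})\ .
\]
This is positive because groups have unbounded length. For any function $\Phi\geq0$,
\begin{equation}\label{eq:step}
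\lambda_{k+1}\E_{k+1}\Phi(K)=\lambda_k\E_k[\Phi(G);\ \ell(G)>L_{k-1}]\ .
\end{equation}

The true length of a spacer is usually close to its effective length.

\begin{lemma}\label{lem:length}
Let $\beta_k=1+20\sum_{j<k}\lambda_jL_{j+1}$, and suppose that $\beta_k\leq2$. Then
\[
\E_k[e^{s|S|}\mid\tau]\leq e^{s\beta_k\tau}\qquad\text{for }0\leq s\leq1/L_k\ .
\]
In particular, $\E_k[\,|S|\mid\tau]\leq\beta_k\tau$ and $\E_k[\,|S|^2\mid\tau]\leq C\tau^2$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Consider a spacer of level $k+1$ with $n$ obstacles of rank $k$. Given $\tau$, the number $n$ is dominated by a binomial variable with parameters $\tau/N$ and $N\lambda_k$. The obstacles have length at most $L_{k+1}$, and $\sum\tau(S_i)\leq\tau+nL_{k+1}$. By induction, for $s\leq1/L_{k+1}$,
\[
\E_{k+1}[e^{s|S|}\mid\tau]\leq e^{s\beta_k\tau}\,\E_{k+1}[e^{3sL_{k+1}n}\mid\tau]\leq\exp\big(s\beta_k\tau+\lambda_k\tau(e^{3sL_{k+1}}-1)\big)\ .
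\]
Now use $e^{3z}-1\leq20z$ on $[0,1]$. The moment bounds follow by letting $s\to0$ and by taking $s=1/\tau$.
\end{proof}

The next proposition strengthens Lemma~\ref{lem:necessary} by a logarithmic factor.

\begin{proposition}\label{prop:apriori}
Suppose that $\beta_k\leq2$, $\lambda_kL_k\leq1$ and $\lambda_k\E_k|K|\leq1$. Let $L\geq L_k$ be a multiple of $N$, and let $\cC$ be a set of clusters of length at most $L$ with $\lambda_k\E_k[\sqrt{L\ell(K)};\ K\in\cC]\leq1/4$. Then
\[
\lambda_k\E_k\big[\ell(K)\log_+(\ell(K)/L);\ K\in\cC\big]\leq400\ .
\]
\end{proposition}

\begin{proof}
By monotone convergence we may assume that $\ell$ is bounded on $\cC$. Call the left side $V$. Give $K_j$ the \emph{position} $\sum_{i<j}(\tau(S_i)-L_k+N)$. The positions form a Bernoulli process of density $N\lambda_k$ on the positive multiples of $N$, and the clusters are i.i.d.\ marks. Call a cluster $K$ at position $n$ a \emph{link} if
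\[
K\in\cC\ ,\qquad L\leq n\leq\sqrt{L\ell(K)}\ ,\qquad\text{and at most $28n$ layers precede }K\ .
\]

Condition on the presence of a given cluster at a position $n\geq L$. By Lemma~\ref{lem:length}, the expected number of layers before it is at most
\[
2\big(n+L_k(1+\lambda_kn)\big)+\lambda_kn\,\E_k|K|\leq7n\ .
\]
So the third condition fails with probability at most $1/4$. The expected number of earlier clusters that satisfy the first two conditions is also at most $1/4$. Let $n_1$ and $\ell_1$ be the position and the size of the first link. The sum of $N/n$ over the multiples $n$ of $N$ in $[L,\sqrt{L\ell}\,]$ is at least $\frac12\log_+(\ell/L)$. Hence
\[
\E_k[\ell_1/n_1;\ \text{there is a link}]\geq V/4\ .
\]

After the first link the sequence starts afresh, so we may look for a second link, with position $n_2$ measured from there, and so on. Suppose that $j$ successive links exist, and let $w$ be the environment up to the end of the last one. Then $L\leq|w|\leq jn_0$, for a multiple $n_0$ of $T$ that does not depend on $j$.

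Tile $\Z$ by cells of $L$ sites. For a crossing of $w$ from $[0,L)$, record its cell at the beginning of each link. Given the previous cell, there are at most $29n_i/L+2\leq31n_i/L$ choices for the $i$-th. By \eqref{eq:hit}, a cell survives the $i$-th link $K$ with probability at most $\min(1,2L\nu(K))\leq3L/\ell_i$. Therefore
\[
\frac{L}{\ell(w)}\leq P\big([0,L)\text{ survives }w\big)\leq\prod_{i=1}^j\frac{93\,n_i}{\ell_i}\ .
\]
Lemma~\ref{lem:necessary} now gives $\P(\cE_k)\,L\,(V/372)^j\leq4jn_0$ for every $j$, and so $V\leq372$.
\end{proof}

We will follow the quantities
\[
W_k=\lambda_k\E_k\,\ell(K)\ ,\qquad Y_k=\lambda_k\E_k\big[\ell(K)\sqrt{|K|/L_k}\,\big]\ ,\qquad z_k=\lambda_kL_k\leq R_k^2W_k\ .
\]
The first is the total mass described in the outline. The other two control error terms.

\begin{lemma}\label{lem:initial}
$W_0+Y_0\leq1/b$.
\end{lemma}

\begin{proof}
For $i\geq0$, let $\cC_i$ be the set of clusters of level $0$ whose number of bad letters is in $[2^i,2^{i+1})$. Their length is at most $L=2^{i+2}L_0$, and
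\[
\P_0(\cC_i)\leq(2h^2\delta)^{2^i-1}\leq b^{1-2^i}\ .
\]
In particular $\lambda_0L_0$ and $\lambda_0\E_0|K|$ are $O(\delta h^2)$. With $m_i=\lambda_0\E_0[\ell(K);\cC_i]$, we have $W_0+Y_0\leq\sum_i2^{i/2+2}m_i$.

With probability at least $\delta/2$, the event $\cE_0$ occurs and $|S_0|=L_0$. If also $K_1\in\cC_i$, then $K_1$ is a subword of $\w_{2L}$. So for non-decreasing $\phi\geq0$,
\begin{equation}\label{eq:embed}
N\lambda_0\E_0[\phi(1/\nu(K));\cC_i]\leq2\,\E\,\phi(1/\nu(\w_{2L}))\ .
\end{equation}
Together with Lemma~\ref{lem:necessary}, this gives $m_i\leq17L/N$. By the Cauchy--Schwarz inequality,
\[
\big(\lambda_0\E_0[\sqrt{L\ell(K)};\cC_i]\big)^2\leq17\,\delta\,(L/N)^2\,b^{1-2^i}\leq1/16\ .
\]
Proposition~\ref{prop:apriori} therefore applies, and for every $X>0$,
\begin{equation}\label{eq:split}
m_i\leq400/X+\lambda_0\E_0[\ell(K);\ \ell(K)\leq Le^X,\ \cC_i]\ .
\end{equation}

For $X=2^i$, the last term is at most $\delta h^22^{i+2}e^{2^i}b^{1-2^i}\leq2^{-i}$. So there is $i_0=i_0(b)$ such that the indices $i\geq i_0$ contribute at most $1/(3b)$ to $W_0+Y_0$.

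For $i<i_0$, take $X=X(b)$ so large that the terms $400/X$ contribute at most $1/(3b)$. The last term of \eqref{eq:split} is at most
\[
2\lambda_0L\,\P_0(\cC_i)+\lambda_0Le^X\,\P_0(1/\nu(K)>N,\ \cC_i)\ .
\]
The first of these contributes $O(\delta h^2)=o(1/b)$ in total. The second is $o_T(1)$, by \eqref{eq:embed} and \eqref{eq:inprob}.
\end{proof}

\subsection{The recursion}

Let $M\geq1$ be a constant, depending only on $a$, to be fixed in \eqref{eq:constants}. Our aim is to prove for every $k$ the statement
\begin{equation}\tag{$H_k$}
W_j\leq M/b_j\quad\text{and}\quad Y_j\leq1/b_j\qquad\text{for all }j\leq k\ .
\end{equation}
In an estimate at level $j$, the notation $\tO(\cdot)$ allows a factor $\log^Cb_j$. It thus absorbs fixed powers of $R_j$, $1/\e$ and $M$.

\begin{lemma}\label{lem:errors}
Assume $(H_k)$. For $j\leq k$, the groups of level $j$ made of at least three clusters contribute $\tO(b_j^{-3})$ to $\lambda_j\E_j\ell(G)$, and
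\begin{equation}\label{eq:WY}
W_{j+1}\leq W_j+\tO(b_j^{-2})\ ,\qquad Y_{j+1}\leq Y_j/\sqrt{R_j}+\tO(b_j^{-2})=o(1)/b_{j+1}\ .
\end{equation}
If $i\leq i'\leq k$ and $b_{i'}\leq2b_i$, then
\begin{equation}\label{eq:window}
\sum_{j=i}^{i'}(z_j+Y_j)=\tO(1/b_i)\ .
\end{equation}
Finally, $\sum_{j\leq k}\lambda_jL_{j+1}=o(1)$, and so $\beta_j=1+o(1)$ for $j\leq k+1$.
\end{lemma}

\begin{proof}
By induction on $k$ we may assume that $\beta_j\leq2$ for $j\leq k$. Fix such a $j$, drop it from the notation, and put $L'=RL$. Let $t$ be the total length of $m-1$ independent spacers. By Lemma~\ref{lem:length}, for $0\leq q\leq2$,
\begin{equation}\label{eq:tmoment}
\E_j[t^q;\ \text{all are short}]\leq Cm^2(L')^q(\lambda L')^{m-1}\ .
\end{equation}
We also have $\sqrt{|G|/L'}\leq\sqrt{t/L'}+\sum_i\sqrt{|K_i|/L}$. So by \eqref{eq:crude} and independence, for $m\geq2$,
\[
\lambda\,\E_j\big[\ell(G)\big(1+\sqrt{|G|/L'}\big);\ G\text{ has $m$ clusters}\big]\leq Cm^3\big(R^4(W+Y)\big)^m\ .
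\]
This gives the first claim and, by \eqref{eq:step}, it gives \eqref{eq:WY}.

The groups that become obstacles have size at least $L/R^2$. Keeping their contribution in \eqref{eq:step}, we get
\[
(\lambda_j-\lambda_{j+1})L_j\leq R_j^2\big(W_j-W_{j+1}+\tO(b_j^{-2})\big)\ .
\]
Replace $R_j$ by $R_{i'}$ and sum over $i\leq j<i'$. The right side telescopes to $\tO(1/b_i)$. Since $z_j=(\lambda_j-\lambda_{j+1})L_j+z_{j+1}/R_j$, it follows that
\[
\sum_{j=i}^{i'}z_j\leq\tO(1/b_i)+2z_{i'}=\tO(1/b_i)\ .
\]
The bound on $\sum Y_j$ comes from summing \eqref{eq:WY}. For the last claim, note that $\lambda_jL_{j+1}=R_jz_j$, and apply \eqref{eq:window} on the ranges $2^nb\leq b_j<2^{n+1}b$.
\end{proof}

Let $x_j(K)=\log_+(\ell(K)/L_j)$, and define a measure $y_j$ on $[0,\infty)$ by
\[
\int F\,dy_j=\lambda_j\E_j\big[\ell(K)F(x_j(K))\big]\ .
\]
Its mass is $W_j$. Put
\[
\mathsf s_j(\omega)=\int\sin(\omega x)\,dy_j\ ,\qquad\mathsf c_j(\omega)=\int\cos(\omega x)\,dy_j\ ,\qquad\Delta_j=\log R_j\ .
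\]

\begin{lemma}\label{lem:onestep}
Assume $(H_k)$. For $j\leq k$ there is $e_j=\tO(z_j+Y_j+b_j^{-2})$ such that, for $0<\omega\leq1/b_j$,
\begin{gather}
W_{j+1}\leq W_j+\frac{2\Delta_j}\gamma W_j^2+\frac{e_j}{b_j}\ ,\label{eq:Wstep}\\
\Big|\mathsf s_{j+1}-\mathsf s_j+\omega\Delta_j\mathsf c_j-\frac{2\Delta_j}\gamma\mathsf c_j\mathsf s_j\Big|\leq o(1)\Delta_jW_j^2+\frac{e_j}{b_j}\ .\label{eq:sstep}
\end{gather}
\end{lemma}

\begin{proof}
We again drop $j$ and put $L'=RL$. Call an error \emph{acceptable} if it has the form of the right side of \eqref{eq:sstep}. Let $F(x)$ be either $1$ or $\sin(\omega x)$. We claim that, up to an acceptable error, the groups with at least two clusters contribute
\begin{equation}\label{eq:main}
\frac\Delta\gamma\iint F(x+x')\,dy(x)\,dy(x')
\end{equation}
to $\lambda\E_j[\ell(G)F(x_{j+1}(G))]$.

By Lemma~\ref{lem:errors} we need only consider $G=K_1SK_2$. Write $t=|S|$, $\ell_i=\ell(K_i)$, and $x,x'$ for the values of $x_j$ at $K_1,K_2$. We compare $\ell(G)F(x_{j+1}(G))$ with
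\begin{equation}\label{eq:ideal}
\frac{\ell_1\ell_2}{\gamma t}\,F(x+x')\ .
\end{equation}
By Lemma~\ref{lem:length} and Jensen's inequality, $1/(\beta_j\tau)\leq\E_j[1/t\mid\tau]\leq1/\tau$. Since $\pi_j=o(1)$ and $\beta_j=1+o(1)$,
\[
\E_j[1/t;\ S\text{ short}]=(1+o(1))\sum_{\tau\in N\Z\cap[L,L')}\frac{N\lambda}\tau=(1+o(1))\lambda\Delta\ .
\]
So \eqref{eq:ideal} contributes \eqref{eq:main}, up to $o(1)\Delta W^2$.

Suppose that \eqref{eq:regular} holds. By \eqref{eq:sharp}, $|x_{j+1}(G)-x-x'|\leq C\Delta+t/L'$. The two quantities that we are comparing then differ by at most
\[
C\,\frac{\ell_1\ell_2}{t}\Big(\e+\frac{\Delta+t/L'}{b_j}\Big)\ .
\]
This contributes at most $C\e\Delta W^2+\tO(b_j^{-3})$.

In every case both quantities are at most $CR^6t\ell_1\ell_2/L^2$ in absolute value, by \eqref{eq:crude}. The indicator that \eqref{eq:regular} fails is at most
\[
\sum_{i=1,2}\Big(\e^{-1}\sqrt{|K_i|/L}+\e^{-2}\,t/\ell_i\Big)\ .
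\]
By \eqref{eq:tmoment}, this case contributes $\tO((Y+z)W)$. The claim is proved, and $F=1$ gives \eqref{eq:Wstep}.

Now let $F(x)=\sin(\omega x)$. Obstacles have $x_{j+1}(G)=0$, so by \eqref{eq:step} we have $\mathsf s_{j+1}=\lambda\E_j[\ell(G)F(x_{j+1}(G))]$. The expression \eqref{eq:main} equals $2\Delta\mathsf c_j\mathsf s_j/\gamma$. Groups made of a single cluster contribute
\[
(1-\pi_j)\int\sin(\omega(x-\Delta)_+)\,dy\ .
\]
The integrand differs from $\sin(\omega x)-\omega\Delta\cos(\omega x)$ by at most $\omega^2\Delta^2$ if $x\geq\Delta$, and by at most $2\omega\Delta$ otherwise. Both $\pi_j$ and $y([0,\Delta))$ are at most $Rz$. So this contribution is $\mathsf s_j-\omega\Delta\mathsf c_j$, up to an acceptable error.
\end{proof}

\subsection{End of the proof}

To use \eqref{eq:heur} we need a frequency at which $J$ is not too small.

\begin{lemma}\label{lem:freq}
There is $\kappa=\kappa(a)>0$ with the following property. If $\gamma\in[\gamma_0,1]$, and $y$ is a measure on $[0,\infty)$ with mass at most $2$ and $\int x\,dy\leq400$, then
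\[
\Big|1-\frac2{\gamma\omega}\int\sin(\omega x)\,dy\Big|\geq\kappa\qquad\text{for some }\omega\in[\kappa,1/3200]\ .
\]
\end{lemma}

\begin{proof}
These measures form a tight family. If the lemma failed, we could pass to a limit and find $\gamma\geq\gamma_0$ and a measure $y$ with finite first moment such that $\int\sin(\omega x)\,dy=\gamma\omega/2$ for all $\omega\in(0,1/3200]$. Letting $\omega\to0$ gives $\int x\,dy=\gamma/2$. Then $\int(\omega x-\sin(\omega x))\,dy=0$, so $y$ is carried by $\{0\}$. This contradicts $\gamma>0$.
\end{proof}

Fix $A_0$ and $M$ by
\begin{equation}\label{eq:constants}
\frac\kappa2\,e^{A_0/2}=3+\frac{800}{\gamma_0}\ ,\qquad M=6\,e^{2(A_0+1)/\gamma_0}\ .
\end{equation}

\begin{proposition}\label{prop:Hk}
$(H_k)$ holds for every $k$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:initial} gives $(H_0)$. Assume $(H_k)$. The bound on $Y_{k+1}$ follows from \eqref{eq:WY}. Suppose, for a contradiction, that $W_{k+1}>M/b_{k+1}$.

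Let $i\leq k$ be the last index with $W_i\leq1/b_i$; it exists by Lemma~\ref{lem:initial}. By \eqref{eq:WY}, $W_{i+1}\leq2/b_i$. Let $n$ be the first index in $(i,k+1]$ with
\begin{equation}\label{eq:budget}
\sum_{i<j<n}\Delta_jW_j\geq A_0\ ,
\end{equation}
and put $n=k+1$ if there is none. The terms are $o(1)$, so the sum is at most $A_0+1$. We have $W_j>1/b_j$ for $i<j\leq n$, and $\Delta_j\geq\Delta_0\to\infty$ as $b\to\infty$. It follows that $\sum_{i<j<n}1/b_j=o(1)$, and hence $b_n\leq2b_i$. By \eqref{eq:window}, $\sum_{i<j<n}e_j=o(1)$. Now \eqref{eq:Wstep} gives
\[
W_n\leq\frac3{b_i}\,e^{2(A_0+1)/\gamma}\leq\frac M{b_n}\ .
\]
Therefore $n\leq k$, and \eqref{eq:budget} holds.

For $i<j\leq n$, let $y_j'$ be the part of $y_j$ that comes from clusters with $|K|\leq L_j$. The rest of $y_j$ has mass at most $Y_j=o(1)/b_i$. Proposition~\ref{prop:apriori} applies with $L=L_j$, because $|K|\leq\ell(K)$ and $\sqrt{L_j\ell(K)}\leq R_j\ell(K)$. It gives $\int x\,dy_j'\leq400$. Define
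\[
J_j=1-\frac{2\,\mathsf s_j(\omega)}{\gamma\omega}\ .
\]
Apply Lemma~\ref{lem:freq} to the image of $b_i\,y_{i+1}'$ under $x\mapsto x/b_i$. We obtain $\omega\in[\kappa/b_i,\ 1/(3200\,b_i)]$ with $|J_{i+1}|\geq\kappa/2$. For this $\omega$ and $i<j\leq n$,
\begin{equation}\label{eq:Jbound}
|J_j|\leq2+\frac{800}\gamma\qquad\text{and}\qquad\mathsf c_j(\omega)\geq W_j-400\,\omega-2Y_j\geq\frac{W_j}2\ .
\end{equation}
Here we used $|\sin z|\leq z$ and $1-\cos z\leq z$ for $z\geq0$, together with $W_j\geq1/(2b_i)$.

Since $W_j/\omega\leq M/\kappa$, we can rewrite \eqref{eq:sstep} as
\[
\Big|J_{j+1}-J_j\Big(1+\frac{2\Delta_j\mathsf c_j}\gamma\Big)\Big|\leq o(1)\Delta_jW_j+Ce_j\ .
\]
The right sides sum to $o(1)$ over $i<j<n$. By \eqref{eq:budget} and \eqref{eq:Jbound}, the factors $1+2\Delta_j\mathsf c_j/\gamma$ exceed $1$, and their product lies between $e^{A_0/2}$ and $M$. So $|J_n|\geq\frac\kappa2e^{A_0/2}-o(1)$. By \eqref{eq:constants}, this contradicts \eqref{eq:Jbound}.
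\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Theorem~\ref{thm:BG} we may decrease $a$ so that $\theta(\pc+a)\leq\eta/2$. Assume \eqref{eq:standing}.

If $\delta>0$, then Proposition~\ref{prop:Hk} and Lemma~\ref{lem:errors} give $\sum_k\pi_k=o(1)$. By \eqref{eq:Ek}, all the events $\cE_k$ occur with probability $1-o(1)$. In that case the environment has arbitrarily long initial segments that are spacers. If $\delta=0$, this is true almost surely.

For such an environment, if $p_1\geq\pc+a$, then Proposition~\ref{prop:spacer}(c) shows that the origin survives forever with probability at least $\theta(p_1)-\e$. Hence
\[
\Theta(\mu,T)\geq\int\theta\,d\mu-\frac\eta2-\e-o(1)\geq\int\theta\,d\mu-\eta\ ,
\]
provided that $b$, and then $T$, are large enough.

In the other direction, $\Theta(\mu,T)\leq\int P(0\text{ survives }p^T)\,d\mu(p)$. By Theorem~\ref{thm:BG} and Dini's theorem, the integrand converges to $\theta(p)$ uniformly as $T\to\infty$.
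\end{proof}

\section{Proof of Theorem~\ref{thm:jump}}\label{sec:jump}

We first locate the critical point. Since $\zeta\geq0$, we have $p_c(T)\leq\pc$. Fix $0<p<q<\pc$. As $0$ is in the support of $\zeta$, the number $\beta=\P(p+\zeta\leq q)$ is positive. By (F2) and Lemma~\ref{lem:void} with $m=1$, the size $\ell(q^T)$ grows exponentially in $T$. If $\Theta_T(p)>0$, then Lemma~\ref{lem:necessary} gives $\beta\,\ell(q^T)\leq4T$, which fails for large $T$. Since $\Theta_T$ is non-decreasing, $p_c(T)\to\pc$.

Choose $a\in(0,\pc)$ with $\P(\zeta\geq2a)\geq a$, and let $\eta>0$. Take $T$ so large that $p_c(T)>\pc-a$ and Theorem~\ref{thm:gap} applies. For every $p>p_c(T)$ we have $\mu_p([\pc+a,1))\geq a$ and $\Theta_T(p)>0$. Therefore
\begin{equation}\label{eq:last}
|\Theta_T(p)-\E\,\theta(p+\zeta)|\leq\eta\ .
\end{equation}
The function $\Theta_T$ is the decreasing limit of the probabilities of reaching time $n$, which are continuous in $p$. It is thus upper semicontinuous and, being non-decreasing, right-continuous. So \eqref{eq:last} also holds at $p=p_c(T)$. As $\eta$ is arbitrary and $\theta$ is continuous,
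\[
\lim_{T\to\infty}\Theta_T(p_c(T))=\E\,\theta(\pc+\zeta)\geq a\,\theta(\pc+2a)>0\ .
\]
Since $\Theta_T$ vanishes below $p_c(T)$, the theorem follows. \qed

\appendix

\section{Appendix: proof of Lemma~\ref{lem:block}}

For $0\leq i\leq n$ and $z\in\Z$, let
\[
x_{z,i}=zu+\sum_{j\leq i}\lfloor|v_j|/2\rfloor\ ,\qquad I_{z,i}=[x_{z,i},\,x_{z,i}+u)\ .
\]
Declare the site $(z,i)$ open if the following hold.
\begin{enumerate}
\item Some crossing of $v_id_iv_{i+1}$ is in $I_{z,i}$ at both ends of $d_i$.
\item If $i<n$, then across $v=v_{i+1}$ the half-line $(-\infty,x_{z,i}]$ reaches a site at least $x_{z,i}+(1-\alpha)|v|-u$, and the half-line $[x_{z,i}+u,\infty)$ reaches a site at most $x_{z,i}+\alpha|v|+2u$.
\end{enumerate}
Sites with $i>n$ are all declared open. Each site is closed with probability at most $3\kappa_0$. Its state depends only on the bonds of $v_id_iv_{i+1}$ within distance $3L$ of $I_{z,i}$. The range of dependence is therefore bounded in terms of $\gamma_0$, and (F3) applies if $\kappa_0$ is small.

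Suppose that $(z,i)$ and $(z',i+1)$ are open, where $i<n$ and $z'\in\{z,z+1\}$. For each of them fix a crossing as in condition 1. Let $x$ be the position of the first crossing at the beginning of $v=v_{i+1}$, and $y$ the position of the second at the end of $v$. Then $x$ survives $v$, $y$ survives $v$ backwards, and
\[
x\in I_{z,i}\ ,\qquad\lfloor|v|/2\rfloor\leq y-x_{z,i}\leq|v|/2+2u\ .
\]
We have $(1/2-\alpha)|v|=\gamma|v|/2\geq10u$. So condition 2 gives $(-\infty,x]\to[y,\infty)$ and $[x,\infty)\to(-\infty,y]$. By Lemma~\ref{lem:planar}, $x\to y$.

It follows that an infinite open path of sites from $(z,0)$ produces a crossing of $w$ from $I_{z,0}$. By (F3), the interval $[0,mu)$ fails to survive $w$ with probability $O(e^{-m})$. Letting $m\to\infty$ in Lemma~\ref{lem:void} gives $\nu(w)\geq1/u\geq1/L$. \qed

\end{document}
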